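# A short proof of the central limit theorem for Mies's estimator of the Blumenthal–Getoor indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mies constructed a moment estimator for the volatility, the successive Blumenthal–Getoor indices and the jump intensities of a Lévy process observed at high frequency. His main theorem states that it exists, is eventually unique, and is asymptotically normal with a non-diagonal rate. We give a short, self-contained proof. One interpolation identity yields the bias, the jump covariances, and an exact secant formula for the moment map. The proof works under weaker hypotheses and gives uniqueness on a fixed neighbourhood of the true parameter.

## 1. The theorem

### The model

Fix an odd measurable truncation function $\xi$ with $|\xi|\le2$ and $\xi(z)=z$ for $|z|<1$. Let $d=3M+1$. For
$$\theta=\big(s,(a_m,q_m^+,q_m^-)_{m\le M}\big)\in\Theta^*:=(0,\infty)\times\big((0,2)\times\mathbb R^2\big)^M$$
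put
$$\nu_\theta=\sum_{m,\pm}q_m^\pm\,\pi^\pm_{a_m},\qquad \pi_a^\pm(dz)=a|z|^{-1-a}\mathbf 1_{\{\pm z>0\}}\,dz .$$
The parameter set $\Theta\subset\Theta^*$ is defined by $a_1>\dots>a_M>a_1/2$, $q_m^\pm\ge0$ and $q_m^++q_m^->0$.

The true parameter is $\theta_0=(\sigma^2,(\alpha_m,r_m^+,r_m^-)_{m\le M})\in\Theta$, and $\alpha=\alpha_1$. As in [1, Section 2], $X$ is a Lévy process with triplet $(\mu,\sigma^2,\nu)$ and $\sigma^2>0$. For some $C_0<\infty$ and $0<\rho<\alpha/2$, we assume
$$\big|(\nu-\nu_{\theta_0})([t,\infty))\big|+\big|(\nu-\nu_{\theta_0})((-\infty,-t])\big|\le C_0t^{-\rho},\qquad 0<t\le1. \tag{1}$$

Let $C_b^2$ be the space of $C^2$ functions $g$ with $g,g',g''$ bounded. Put $h=1/n$. The moment functions $f=(f_1,\dots,f_d)$ and the scale $u=u_n$ satisfy:

**(F)** Each $f_j$ is in $C_b^2$ and $f_j'\in L^1$. The function $f_1$ is even and $f_1(0)=0\neq f_1''(0)$. The functions $f_2,\dots,f_d$ vanish on $[-\eta,\eta]$, where $\eta>0$.

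**(U)** $u=\tau\sqrt{n/\log n}$, where $0<\tau<\eta/(\sigma\sqrt{2-\alpha})$.

### The estimating equation

A *triplet* is $c=(b,s,\kappa)$, where $b\in\mathbb R$, $s>0$, and $\kappa$ is a difference of two Lévy measures. Put
$$\psi_c(\lambda)=ib\lambda-\tfrac12s\lambda^2+\int\big(e^{i\lambda z}-1-i\lambda\xi(z)\big)\,\kappa(dz).$$
Let $P_c$ be the finite signed measure with
$$\int e^{i\lambda x}P_c(dx)=e^{h\psi_c(u\lambda)}.$$
Lemma 1 shows that it exists for every triplet we use. If $\kappa\ge0$, it is the law of $uZ_h$, where $Z$ is a Lévy process with triplet $c$.

We write $Pg=\int g\,dP$. The subscripts $\theta$ and $X$ stand for the triplets $(0,s,\nu_\theta)$ and $(\mu,\sigma^2,\nu)$. Mies's estimating equation is
$$P_\theta f=\bar f_n:=\frac1n\sum_{i=1}^nf\big(u(X_{ih}-X_{(i-1)h})\big). \tag{2}$$

### The statement

For $g\in C_b^2$ with $g(0)=g'(0)=0$, let $J_g^\pm(a)=\int g\,d\pi_a^\pm$. This is $\mathcal J_a^\pm g(0)$ in [1]. A dot denotes the derivative in $a$. Define $d\times d$ matrices $A$ and $\Sigma$ by
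$$A_{11}=\tfrac12f_1''(0),\qquad \Sigma_{11}=\tfrac12\sigma^4f_1''(0)^2,$$
with zeros elsewhere in their first rows and columns, and, for $j,k\ge2$,
$$A_{j,3m-1}=\sum_\pm r_m^\pm\dot J^\pm_{f_j}(\alpha_m),\qquad A_{j,3m}=J^+_{f_j}(\alpha_m),\qquad A_{j,3m+1}=J^-_{f_j}(\alpha_m),$$
$$\Sigma_{jk}=\sum_\pm r_1^\pm J^\pm_{f_jf_k}(\alpha).$$

Let $B_n$ be the rate matrix $\sqrt n\,\bar\Lambda_n(\theta_0)\Gamma_n^{-1}(\theta_0)$ of [1]. Explicitly, with $e_m=u^{\alpha/2-\alpha_m}$, the coordinates of $B_n(\theta-\theta_0)$ are
$$\sqrt n\,(s-\sigma^2),\qquad \frac{a_m-\alpha_m}{e_m},\qquad \frac{q_m^\pm-r_m^\pm+r_m^\pm(a_m-\alpha_m)\log u}{e_m}. \tag{3}$$

**Theorem.** *Assume (1), (F), (U), and that $A$ is invertible.*

1. *There is a fixed compact neighbourhood $V\subset\Theta^*$ of $\theta_0$ on which $\theta\mapsto P_\theta f$ is injective for all large $n$.*
2. *There are random vectors $\hat\theta_n\in V$ that solve (2) with probability tending to one and converge to $\theta_0$ in probability. Any other consistent sequence of solutions equals $\hat\theta_n$ with probability tending to one.*
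3. *$AB_n(\hat\theta_n-\theta_0)\Rightarrow\mathcal N(0,\Sigma)$.*

If all $r_m^\pm$ are positive, one can take $V\subset\Theta$, and every $P_c$ in the proof is a probability law. If some $r_m^\pm$ is zero, its estimate must be allowed to be negative, since assertion 3 is otherwise false in general (Section 5). This is why we define (2) on $\Theta^*$. The same proof covers both cases.

## 2. Previous work and what is new

Aït-Sahalia and Jacod introduced the problem of estimating $\alpha$ in the presence of a Brownian component [2], and later the successive indices [3]. Reiß [4] and Bull [5] reached the rate $n^{\alpha/4-\epsilon}$. Mies [1, Theorem 2.1] removed the polynomial loss. His theorem consists of assertions 2 and 3, under the stronger assumptions that $f_j\in C_b^3$ and $\tau<\eta/(\sigma\sqrt8)$.

Mies and Podolskij [6] later treated related estimators for mixed fractional stable processes. Bayraktar and Clément [7] proved local asymptotic normality for Brownian motion plus one symmetric stable process, which confirms that Mies's rate is optimal in that model. Both papers assume symmetric jumps, and neither contains the theorem above.

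The only earlier proof I know is Mies's, and I refer to its arXiv version. It rests on seven auxiliary results (5.1–5.7 there):

- The moments are expanded by Itô's formula in four cases.
- The bias is bounded by splitting the jumps into three ranges and using Wasserstein and total variation estimates, with input from [8].
- The Jacobian is computed with logarithmic cancellations and controlled on shrinking neighbourhoods. The theory of estimating equations in [9] is then applied.

The proof below replaces these steps as follows.

- **One identity does three jobs.** Identity (5) gives the bias, the jump covariances and the increments of the moment map. No stochastic calculus, decomposition of the process or Wasserstein estimate is needed.
- **One domination covers all indices.** The bound (10) handles the asymmetric compensator, with no distinction between indices below, at or above $1$.
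- **A secant formula replaces the Jacobian.** Written in terms of the rescaled intensities $q_m^\pm u^{a_m}$, it contains no $\log u$ and holds on a fixed neighbourhood. Existence, uniqueness and the limit law follow together.

The last point also closes a gap. The uniqueness argument in [1, Lemma 5.7] takes the rate of an arbitrary consistent root from the main theorem. The proof of that theorem starts from a logarithmic rate established only for the constructed root. Assertion 1 needs no preliminary rate.

The individual tools are classical. Lemma 1 uses a perturbation series for the heat kernel; see [10] for nonlocal perturbations of the Laplacian. Lemma 2 is Duhamel's formula. Its infinitesimal version appears in the proof of [1, Lemma 5.5], and [1] also integrates by parts against tails for the large jumps. Extending a moment map past the parameter boundary by Fourier transform appears in [6]. The use of Brouwer's theorem for estimating equations goes back at least to [11].

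Beyond elementary Fourier analysis and the Lévy–Khintchine formula, we use two standard results.

- **Brouwer's theorem.** A continuous map of a closed Euclidean ball into itself has a fixed point.
- **Lindeberg's theorem.** Row sums of independent centred random vectors converge in law to $\mathcal N(0,\Sigma)$ if the summands are bounded by constants tending to zero and the covariance matrices of the sums tend to $\Sigma$.

## 3. Three lemmas

Let $\gamma_v$ be the centred normal law with variance $v$, and let $\varphi_v$ be its density. For measures, $\|\cdot\|$ is the total variation norm. Put
$$\varepsilon=hu^2=\tau^2/\log n .$$
For $1\le\beta<2$ and $R\ge1$, let $\mathcal C(\beta,R)$ be the convex set of triplets with
$$1/R\le s\le R,\qquad |b|+\int(1\wedge|z|)^\beta\,|\kappa|(dz)\le R .$$
For each $\theta\in\Theta^*$, the triplet $(0,s,\nu_\theta)$ lies in some such set.

**Lemma 1 (Gaussian comparison).** *For $c\in\mathcal C(\beta,R)$ the measure $P_c$ exists, and*
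$$\|P_c-\gamma_{s\varepsilon}\|\le Ch^{1-\beta/2},\qquad C=C(\beta,R).$$

*Proof.* For $0<v\le R$ define
$$\ell_v=-b\varphi_v'+\int\big[\varphi_v(\cdot-z)-\varphi_v+\xi(z)\varphi_v'\big]\,\kappa(dz).$$
We have $\|\varphi_v'\|_1\le Cv^{-1/2}$ and $\|\varphi_v''\|_1\le Cv^{-1}$. For $|z|<1$, Taylor's formula bounds the $L^1$ norm of the bracket by $C\min(z^2/v,|z|/\sqrt v)$. For $|z|\ge1$, that norm is at most $C(1+v^{-1/2})$. Both bounds are at most $Cv^{-\beta/2}(1\wedge|z|)^\beta$, so $\|\ell_v\|_1\le Cv^{-\beta/2}$.

Now put
$$p=\varphi_{sh}+\sum_{k\ge1}\frac{h^k}{k!}\,(\ell_{sh/k})^{*k}. \tag{4}$$
Since $h\le1$ and $\beta<2$, the series converges in $L^1$, and
$$\|p-\varphi_{sh}\|_1\le\sum_{k\ge1}\big(Ch^{1-\beta/2}\big)^k\,\frac{k^{\beta k/2}}{k!}\le C'h^{1-\beta/2}.$$
The Fourier transform of $\ell_v$ is $(\psi_c(\lambda)+s\lambda^2/2)\,e^{-v\lambda^2/2}$. Summing the exponential series shows that the transform of $p$ is $e^{h\psi_c}$. Take $P_c$ to be the image of $p(x)\,dx$ under $x\mapsto ux$. ∎

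For $g\in C_b^2$, define the rescaled generator
$$L_cg(x)=\tfrac12\varepsilon s\,g''(x)+hub\,g'(x)+h\int\big[g(x+uz)-g(x)-u\xi(z)g'(x)\big]\,\kappa(dz).$$

**Lemma 2 (Interpolation).** *Let $c,c'\in\mathcal C(\beta,R)$ and $Q=\int_0^1P_{(1-t)c+tc'}\,dt$. Then*
$$P_{c'}g-P_cg=Q(L_{c'}-L_c)g,\qquad g\in C_b^2. \tag{5}$$

*Proof.* Along the segment, the densities (4) are jointly measurable in $(t,x)$ and bounded in $L^1$. So $Q$ is a finite signed measure.

For $g(x)=e^{i\lambda x}$ we have $L_cg=h\psi_c(u\lambda)g$. With $y=h\psi_c(u\lambda)$ and $y'=h\psi_{c'}(u\lambda)$, identity (5) then reads
$$e^{y'}-e^{y}=(y'-y)\int_0^1e^{(1-t)y+ty'}\,dt,$$
which is true. Fourier inversion and Fubini's theorem give (5) for $g\in C_c^\infty$.

For $g\in C_b^2$, cutting off and mollifying gives $g_k\in C_c^\infty$ with $g_k^{(i)}\to g^{(i)}$ boundedly and pointwise for $i=0,1,2$. For fixed $n$, the integrands in the generators are bounded by $C(1\wedge z^2)$. Dominated convergence therefore applies to both sides of (5). ∎

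We now fix the class of triplets. Choose $\beta$ and $\bar s$ with
$$\max(1,\alpha)<\beta<1+\alpha/2,\qquad \sigma^2<\bar s<\frac{\eta^2}{(2-\alpha)\tau^2}.$$
Choose a compact neighbourhood $U\subset\Theta^*$ of $\theta_0$ on which $s\le\bar s$ and $\alpha/2<a_m<\beta$ for all $m$. By (1), $\nu(|z|\ge t)\le Ct^{-\alpha}$ for $t\le1$, so $\int(1\wedge|z|)^\beta\,d\nu<\infty$. Hence, for $R$ large, the convex set
$$\mathcal C=\mathcal C(\beta,R)\cap\{s\le\bar s\}$$
contains the triplet of $X$, the triplet $(0,\sigma^2,0)$, and the triplets of all $\theta\in U$.

From now on, $Q$ is the measure of Lemma 2 for a pair of triplets in $\mathcal C$. **The pair may depend on $n$, so all limits are uniform in the pair.** Taking $c'=c$ gives $Q=P_c$.

Take $n$ so large that $u\ge1$, and put $\delta=u^{\alpha/2-1}$. Comparing powers of $n$ gives
$$h^{1-\beta/2}=o(\delta),\qquad \delta=o(\varepsilon^2),\qquad hu^\alpha=\varepsilon\delta^2, \tag{6}$$
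$$\sup_{s\le\bar s}\gamma_{s\varepsilon}(|x|>\eta)\le2n^{-\eta^2/(2\bar s\tau^2)}=o(hu^\alpha). \tag{7}$$
By Lemma 1, $Q$ is within $o(\delta)$, in total variation, of a mixture of the laws $\gamma_{s\varepsilon}$ with $s\le\bar s$. Thus $\|Q\|\le C$, and for every bounded continuous $g$,
$$Qg\to g(0),\qquad\text{and}\qquad Qg=o(\delta)\ \text{ if $g$ is odd or vanishes on }[-\eta,\eta]. \tag{8}$$

Call $g$ *admissible* if $g\in C_b^2$, $g'\in L^1$, $g(0)=0$, and $g$ is even or vanishes on $[-\eta,\eta]$. All $f_j$ and all products $f_jf_k$ are admissible. For admissible $g$ we have $g'(0)=0$ and, by (8), $Qg'=o(\delta)$.

**Lemma 3 (The averaged generator).** *Let $g$ be admissible. There are $C^1$ functions $I_g^\pm$ on $(\alpha/2,2)$, depending on $n$ and $Q$, such that for every $\theta\in U$,*
$$QL_\theta g=\tfrac12\varepsilon s\,Qg''+h\sum_{m,\pm}q_m^\pm u^{a_m}I_g^\pm(a_m). \tag{9}$$
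*Moreover, $I_g^\pm\to J_g^\pm$ and $\dot I_g^\pm\to\dot J_g^\pm$ locally uniformly on $(\alpha/2,2)$.*

*Proof.* Put
$$H(y)=Q\big[g(\cdot+y)-g-u\xi(y/u)g'\big],\qquad I_g^\pm(a)=\int H\,d\pi_a^\pm .$$
Fubini's theorem and the substitution $y=uz$ give (9). Since $u\xi(y/u)=y$ for $|y|<u$, (8) gives $H(y)\to g(y)$ for each $y$.

For $|y|<1$, Taylor's formula gives $|H(y)|\le Cy^2$. For $|y|\ge1$, use $Qg'=o(\delta)$ and
$$|u\xi(y/u)|\le2(|y|\wedge u)\le2|y|^{\alpha/2}u^{1-\alpha/2}=2|y|^{\alpha/2}/\delta .$$
Together these give
$$|H(y)|\le C\min\big(y^2,|y|^{\alpha/2}\big). \tag{10}$$
For $a\in[a_-,a_+]\subset(\alpha/2,2)$, the density $a|y|^{-1-a}$ and its $a$-derivative are bounded in absolute value by
$$2\big(1+\big|\log|y|\big|\big)\max\big(|y|^{-1-a_-},|y|^{-1-a_+}\big).$$
The product of this bound with the right side of (10) is integrable. Dominated convergence proves the differentiability and both uniform limits. ∎

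## 4. Proof of the theorem

Put $\omega_1=\delta/\sqrt\varepsilon$, which tends to zero by (6), and $\omega_j=1$ for $j\ge2$. Define
$$N_n=\frac{1}{hu^{\alpha/2}}\operatorname{diag}(\omega_1,\dots,\omega_d),\qquad S_n=N_n(\bar f_n-P_{\theta_0}f).$$

### Step 1. The bias

We claim that for admissible $g$,
$$P_Xg-P_{\theta_0}g=o(hu^{\alpha/2}). \tag{11}$$

Let $\kappa=\nu-\nu_{\theta_0}$. Set $T(t)=\kappa([t,\infty))$ for $t>0$ and $T(t)=-\kappa((-\infty,t])$ for $t<0$. By (1),
$$|T(t)|\le C(1\wedge|t|)^{-\rho},\qquad\text{where }\rho<1.$$
With $\chi(z)=\int_0^z\mathbf 1_{\{|t|<1\}}\,dt$, we have
$$g(x+uz)-g(x)-u\chi(z)g'(x)=\int_0^zu\big[g'(x+ut)-g'(x)\mathbf 1_{\{|t|<1\}}\big]\,dt .$$
The integrand is $O(|t|)$ near zero, and it is integrable at infinity because $g'\in L^1$. We may therefore integrate against each of $\nu$ and $\nu_{\theta_0}$, apply Fubini's theorem, and subtract. This gives
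$$(L_X-L_{\theta_0})g(x)=hub_0\,g'(x)+h\int g'(x+y)\,T(y/u)\,dy,$$
where $b_0=\mu+\int(\chi-\xi)\,d\kappa-\int_{-1}^1T(t)\,dt$ is a finite constant.

Since $|T(y/u)|\le Cu^\rho(1\wedge|y|)^{-\rho}$, the integral over $y$ is bounded by $Cu^\rho(\|g'\|_\infty+\|g'\|_1)$, uniformly in $x$. By (5) and (8),
$$P_Xg-P_{\theta_0}g=hu\cdot o(\delta)+O(hu^\rho)=o(hu^{\alpha/2}).$$

### Step 2. The sample moments

We show that
$$S_n\Rightarrow\mathcal N(0,\Sigma). \tag{12}$$

By (11), $\mathbb ES_n\to0$. The vector $S_n-\mathbb ES_n$ is a sum of $n$ independent centred vectors, each bounded by $Cu^{-\alpha/2}\to0$. Its covariance matrix has entries
$$\frac{\omega_j\omega_k}{hu^\alpha}\,\big[P_X(f_jf_k)-P_Xf_j\,P_Xf_k\big]. \tag{13}$$
By Lindeberg's theorem, it suffices to show that (13) tends to $\Sigma_{jk}$.

Let $g$ be admissible and vanish on $[-\eta,\eta]$. Apply (5) to the triplets $(0,\sigma^2,0)$ and $(0,\sigma^2,\nu_{\theta_0})$. By (9),
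$$P_{\theta_0}g=\gamma_{\sigma^2\varepsilon}\,g+h\sum_{m,\pm}r_m^\pm u^{\alpha_m}I_g^\pm(\alpha_m).$$
By (7), (11) and Lemma 3, it follows that
$$\frac{P_Xg}{hu^\alpha}\to\sum_\pm r_1^\pm J_g^\pm(\alpha).$$
For $j\ge2$, apply this to $g=f_j$ and $g=f_jf_k$, and note that $P_Xf_k\to0$ by (8). If $k\ge2$, then (13) tends to $\Sigma_{jk}$. If $k=1$, it tends to zero because $\omega_1\to0$.

For $j=k=1$, the prefactor in (13) is $\varepsilon^{-2}$. By Lemma 1 and (6), we may replace $P_X$ by $\gamma_{\sigma^2\varepsilon}$. Let $G$ be standard normal. Since $|f_1(x)|\le Cx^2$, dominated convergence gives
$$\varepsilon^{-1}f_1(\sigma\sqrt\varepsilon\,G)\to\tfrac12f_1''(0)\sigma^2G^2\quad\text{in }L^2 .$$
The limit has variance $\Sigma_{11}$. This proves (12).

### Step 3. The secant formula and uniqueness

For $\theta,\tilde\theta\in U$, let $D_n(\theta,\tilde\theta)\in\mathbb R^d$ have coordinates
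$$\sqrt n\,(\tilde s-s),\qquad u^{a_m-\alpha/2}(\tilde a_m-a_m),\qquad u^{-\alpha/2}\big(\tilde q_m^\pm u^{\tilde a_m}-q_m^\pm u^{a_m}\big).$$
This vector vanishes only if $\tilde\theta=\theta$.

Apply (5) to the triplets of $\theta$ and $\tilde\theta$. Expand both $QL_{\tilde\theta}f_j$ and $QL_\theta f_j$ by (9). The measure $Q$ is the same in both terms, and so are the functions $I^\pm_{f_j}$. For each $j$, $m$ and sign, the mean value theorem gives
$$\tilde qu^{\tilde a}I(\tilde a)-qu^aI(a)=I(\tilde a)\,(\tilde qu^{\tilde a}-qu^a)+q\dot I(\bar a)\,u^a(\tilde a-a),$$
with $\bar a=\bar a_{jm}^\pm$ between $a_m$ and $\tilde a_m$. Since $\sqrt n\,\varepsilon u^{-\alpha/2}=1/\omega_1$, we obtain the exact formula
$$N_n(P_{\tilde\theta}f-P_\theta f)=A_n(\theta,\tilde\theta)\,D_n(\theta,\tilde\theta), \tag{14}$$
where
$$(A_n)_{j1}=\frac{\omega_j}{2\omega_1}\,Qf_j'',\qquad (A_n)_{j,3m-1}=\omega_j\sum_\pm q_m^\pm\,\dot I^\pm_{f_j}(\bar a_{jm}^\pm),$$
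$$(A_n)_{j,3m}=\omega_jI^+_{f_j}(\tilde a_m),\qquad (A_n)_{j,3m+1}=\omega_jI^-_{f_j}(\tilde a_m).$$

Let $n\to\infty$ and $\theta,\tilde\theta\to\theta_0$, at arbitrary relative speeds. By (8), $(A_n)_{11}\to f_1''(0)/2$, and $(A_n)_{j1}=o(\delta)/\omega_1\to0$ for $j\ge2$. In the other columns, Lemma 3 shows that the entries in rows $j\ge2$ tend to those of $A$. The entries in row 1 tend to zero because $\omega_1\to0$. Hence
$$A_n(\theta,\tilde\theta)\to A\qquad\text{as }(n,\theta,\tilde\theta)\to(\infty,\theta_0,\theta_0). \tag{15}$$

Since $A$ is invertible, there are $n_0$ and a compact neighbourhood $V\subset U$ of $\theta_0$ such that $A_n$ is bounded and invertible on $V\times V$ for $n\ge n_0$. By (14), the map $\theta\mapsto P_\theta f$ is then continuous and injective on $V$. This proves assertion 1.

Define $\hat\theta_n$ to be the solution of (2) in $V$ if $n\ge n_0$ and one exists, and put $\hat\theta_n=\theta_0$ otherwise. It is measurable, because a continuous injection on a compact set has a compact image and a continuous inverse. Any consistent sequence of solutions lies in $V$ with probability tending to one. It therefore equals $\hat\theta_n$ with probability tending to one.

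### Step 4. Existence and the limit law

For $w=(w_0,(w_m,w_m^+,w_m^-)_{m\le M})\in\mathbb R^d$, the equation $D_n(\theta_0,\theta)=w$ has the explicit solution $\theta=\theta_n(w)$ given by
$$s=\sigma^2+\frac{w_0}{\sqrt n},\qquad a_m=\alpha_m+e_mw_m,\qquad q_m^\pm=(r_m^\pm+e_mw_m^\pm)\,u^{-e_mw_m}.$$

Fix $K>1$. Since $\alpha_m>\alpha/2$, we have $e_m\log^2u\to0$. For $|w|\le K$,
$$u^{-e_mw_m}=1-e_mw_m\log u+O(e_m^2\log^2u).$$
Inserting this in (3) gives, uniformly for $|w|\le K$,
$$\theta_n(w)\to\theta_0,\qquad B_n(\theta_n(w)-\theta_0)=w+o(1). \tag{16}$$
In particular, $\theta_n(w)\in V$ for large $n$. By (14) and (15),
$$A^{-1}N_n\big(P_{\theta_n(w)}f-P_{\theta_0}f\big)=w+E_n(w),$$
where $E_n$ is deterministic and continuous, and $\sup_{|w|\le K}|E_n(w)|\to0$.

Consider the event $\Omega_{n,K}=\{|A^{-1}S_n|\le K-1\}$. On this event, for large $n$, the continuous map
$$w\mapsto A^{-1}S_n-E_n(w)$$
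sends the ball $\{|w|\le K\}$ into itself. By Brouwer's theorem it has a fixed point $\hat w$. The fixed point equation says exactly that $P_{\theta_n(\hat w)}f=\bar f_n$. So (2) has a solution in $V$, and $\hat\theta_n=\theta_n(\hat w)$.

By (16), on $\Omega_{n,K}$,
$$\hat\theta_n=\theta_0+o(1),\qquad B_n(\hat\theta_n-\theta_0)=A^{-1}S_n+o(1),$$
with deterministic bounds on both error terms. By (12), $\liminf_n\mathbb P(\Omega_{n,K})\to1$ as $K\to\infty$. Hence $\hat\theta_n$ solves (2) with probability tending to one, it is consistent, and
$$AB_n(\hat\theta_n-\theta_0)=S_n+o_{\mathbb P}(1)\Rightarrow\mathcal N(0,\Sigma).$$
This proves assertions 2 and 3. ∎

## 5. Why negative estimates are needed at the boundary

This section is not used in the proof. It shows that passing from $\Theta$ to $\Theta^*$ cannot be avoided when an intensity vanishes.

Take $M=1$, $r_1^+=1$ and $r_1^-=0$. Let $g\ge0$ be a nonzero smooth function supported in $[1,2]$, and put
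$$f_1(x)=1-e^{-x^2},\quad f_2(x)=g(x),\quad f_3(x)=g(x/2),\quad f_4(x)=g(x/4)+g(-x).$$
These functions satisfy (F) and the stronger conditions of [1]. We have $J^+_{f_3}(a)=2^{-a}J_g^+(a)$, $J^-_{f_2}=J^-_{f_3}=0$ and $J^-_{f_4}=J_g^+$. Therefore
$$\det A=2^{-\alpha}J_g^+(\alpha)^3\log2\ne0 .$$
The matrix $\Sigma$ is diagonal with positive entries. Assertion 3 thus requires each coordinate of $B_n(\hat\theta_n-\theta_0)$ to have a nondegenerate centred normal limit.

By (3), the last coordinate is $u^{\alpha/2}\hat q_1^-$, which is nonnegative for every $\Theta$-valued estimator. No such estimator can satisfy assertion 3 in this example. At boundary points, the theorem of [1] must therefore be read with an extended moment map, and the proof above establishes it in that form for every $\theta_0\in\Theta$.
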